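\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\OD}{\mathcal{O}_D}
\newcommand{\dD}{\mathfrak{d}_D^{-1}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
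\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Double traces of Green's functions on hyperbolic $3$-space]{An exact formula for double traces of Green's functions on hyperbolic $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herrero, Imamo\=glu, von Pippich and Schwagenscheidt showed that double traces of Green's functions for Bianchi groups are combinations of logarithms of primes and of real quadratic units, provided that the discriminant is prime and a space of cusp forms vanishes. We evaluate these traces for every fundamental discriminant, every positive even spectral parameter and every pair of determinants. The result is an explicit finite sum of logarithms plus a sum of quotients of symmetric square and adjoint $L$-values. We deduce that the condition on cusp forms is necessary, as well as sufficient, for the traces to be combinations of the predicted logarithms. We also prove algebraicity results for odd spectral parameters and for arbitrary lattices of signature $(1,3)$.
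\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} conjectured that suitable combinations of CM values of higher Green's functions on modular curves are, up to a simple factor, logarithms of algebraic numbers. After work of Bruinier, Ehlen and Yang \cite{BEY}, Li \cite{Li} and others, this is now a theorem of Bruinier, Li and Yang \cite{BLY}. The averaged statement goes back to Gross, Kohnen and Zagier \cite{GKZ}. It comes from an identity between a sum of values of the Green's function, a finite sum of logarithms of primes, and a Fourier coefficient of a cusp form built from $L$-values. Algebraicity follows when the cusp form is removed.

Herrero, Imamo\=glu, von Pippich and Schwagenscheidt \cite{HIPS} found an averaged algebraicity theorem on hyperbolic $3$-space, and Alfes, Funke, Herrero and Imamo\=glu \cite{AFHI} have since treated pairs consisting of a point and a hypersurface. In both papers the cusp forms are removed at the outset. Here we prove the full identity for pairs of points, for all Bianchi groups, and use it to show that the hypothesis on cusp forms is sharp.

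We keep the notation of \cite{HIPS}. Let $D<0$ be a fundamental discriminant with $\omega$ prime divisors, let $\OD$ and $\dD$ be the ring of integers and the inverse different of $\Q(\sqrt D)$, and put $\Gamma=\PSL_2(\OD)$. For $\mathrm{Re}(s)>1$ the Green's function of $\Gamma\backslash\H^3$ is
\[
G_s(P_1,P_2)=\pi\sum_{\gamma\in\Gamma}\varphi_s\big(\cosh d(P_1,\gamma P_2)\big),\qquad \varphi_s(y)=\frac{(y+\sqrt{y^2-1})^{-s}}{\sqrt{y^2-1}}.
\]
Since $\varphi_s(\cosh d)=d^{-1}-s+O(d)$, we set $\varphi_s(1)=-s$. On the diagonal, $G_s$ then denotes the constant term in the expansion with respect to the distance. For $m\in\frac1{|D|}\N$ let $L_m^+$ be the set of hermitian matrices $X=\left(\begin{smallmatrix}a&b\\ \overline b&c\end{smallmatrix}\right)$ of determinant $m$ with $a,c\in\N$ and $b\in\dD$. Each $X$ gives a special point $P_X=\frac bc+\frac{\sqrt m}{c}j$, and the double trace is
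\[
\tr_m\tr_{m'}(G_s)=\sum_{X\in\Gamma\backslash L_m^+}\ \sum_{Y\in\Gamma\backslash L_{m'}^+}\frac{G_s(P_X,P_Y)}{|\Gamma_X||\Gamma_Y|}.
\]
We always write $M=|D|m$ and $M'=|D|m'$. We call $M\in\N$ \emph{admissible} if $L_m^+\neq\emptyset$. Let $S^-_{2n+1}(D)$ be the space of forms in $S_{2n+1}(\Gamma_0(|D|),\chi_D)$ whose coefficients are supported on admissible indices.\footnote{For prime $D$ this excludes the indices with $\chi_D(-M)=-1$. In \cite{HIPS} the condition is printed with $\chi_D(M)$. Our sign is the one that matches the vector-valued forms used in the proofs there. By Lemma~\ref{lem:plus}, if the printed space vanishes then so does ours.}

The main theorem of \cite{HIPS} assumes that $D$ is a prime discriminant, that this space vanishes, and that $mm'$ is not a square. It states that $\tr_m\tr_{m'}(G_{2n})/\sqrt{|D|mm'}$ is then a rational combination of numbers $\log p$ and $\log(\varepsilon_\Delta)/\sqrt\Delta$, where $\varepsilon_\Delta>1$ generates the totally positive units of $\Q(\sqrt\Delta)$. The logarithms that may occur are listed in \cite[Remark~1.2]{HIPS}. Our first result needs none of the three assumptions.

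The finite part of our formula involves Zagier's series \cite[Proposition~3]{Zagier}
\begin{equation}\label{eq:zagierL}
\mathcal L_\Delta(w)=\frac{\zeta(2w)}{\zeta(w)}\sum_{c\geq1}\frac{\#\{u \bmod 2c:\ u^2\equiv\Delta \bmod 4c\}}{c^w},
\end{equation}
which we take to be $0$ unless $\Delta$ is an integer congruent to $0$ or $1$ modulo $4$. One has $\mathcal L_0(w)=\zeta(2w-1)$, and for $\Delta=\Delta_0f^2$ with $\Delta_0$ fundamental or equal to $1$,
\begin{equation}\label{eq:zagierL2}
\mathcal L_\Delta(w)=L(\chi_{\Delta_0},w)\sum_{d\mid f}\mu(d)\chi_{\Delta_0}(d)d^{-w}\sigma_{1-2w}(f/d).
\end{equation}
For $p\mid D$ let $M_p$ be whichever of $M,M'$ has the smaller $p$-adic valuation, and $M'$ if the valuations agree. Let $(\cdot,\cdot)_p$ be the Hilbert symbol, and let $d_\circ$ be the largest divisor of $d$ coprime to $D$. For $d\mid\gcd(M,M')$ and $x\in\Z$ we put
\begin{align*}
\psi(d)&=\chi_D(d_\circ)\prod_{p\mid D}\big(\one_{p\nmid d}+(-M_p,D)_p\one_{p\nmid M_p/d}\big),\\
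A_x(w)&=\sum_{d\mid\gcd(M,M')}\psi(d)\,d^{1-w}\mathcal L_{\Delta_x/d^2}(w),\qquad \Delta_x=\frac{4MM'-x^2}{|D|}.
\end{align*}
For coprime admissible $M,M'$ this is just $A_x=2^\omega\mathcal L_{\Delta_x}$.

The cuspidal part involves the normalized newforms $g=\sum_M a_g(M)M^nq^M$, which form a basis of $S_{2n+1}(\Gamma_0(|D|),\chi_D)$. With $\nu_p$ the $p$-adic valuation, we put
\begin{equation}\label{eq:cg}
c_g^\pm(M)=a_g(M_\circ)\prod_{p\mid D}\Big(a_g(p)^{\nu_p(M)}+(\pm M,D)_p\,\overline{a_g(p)}^{\,\nu_p(M)}\Big).
\end{equation}
The functions $L(\Sym^2g,w)$ and $L(\Ad g,w)$ are normalized to have centre $w=1/2$; see Section~\ref{sec:sym}. Finally, $T_s$ is the Chebyshev polynomial with $T_s(\cos\theta)=\cos(s\theta)$.

\begin{theorem}\label{thm:formula}
Let $D<0$ be a fundamental discriminant, let $n\geq1$, and let $M,M'$ be admissible. Then each $A_x$ is holomorphic at $w=1$, and
\begin{align*}
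\frac{\tr_m\tr_{m'}(G_{2n})}{\sqrt{|D|mm'}}={}&-\sum_{\substack{x\in\Z\\ x^2\leq4MM'}}A_x(1)\,T_{2n}\Big(\frac{x}{2\sqrt{MM'}}\Big)\\
&-\frac{\pi}{2^\omega\sqrt{|D|}}\sum_g\frac{L(\Sym^2g,1)}{L(\Ad g,1)}\,\overline{c_g^-(M)}\,c_g^-(M'),
\end{align*}
where $g$ runs through the newforms without complex multiplication. If $\Delta_x>0$ is not a square, then $A_x(1)\in\Q\cdot\log(\varepsilon_\Delta)/\sqrt\Delta$, where $\Delta$ is the discriminant of $\Q(\sqrt{\Delta_x})$. If $\Delta_x$ is a square, then $A_x(1)$ is zero or a rational multiple of $\log p$ for a prime $p\mid\gcd(M,M')$.
\end{theorem}

Here and below, $0$ counts as a square.

\begin{example}
Take $D=-4$, $m=1$ and $m'=1/2$. Only $x=0,\pm4$ contribute, with $A_0(w)=L(\chi_8,w)$ and $A_{\pm4}(w)=\zeta(w)(1-2^{-w})(1-2^{1-w})$. The finite part is therefore
\[
(-1)^{n+1}L(\chi_8,1)-\cos(\pi n/2)\log2.
\]
For $n=1,2$ there is no cuspidal part, and we recover \cite[Example~1.3]{HIPS}. For $n=3$ the newform $g=q+(2+2\sqrt{-15})q^2+\cdots$ and its conjugate enter, and
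\[
\frac1{\sqrt2}\tr_1\tr_{1/2}(G_6)=L(\chi_8,1)-\frac{15\pi}{16}\,\frac{L(\Sym^2g,1)}{L(\Ad g,1)}.
\]
The choice $m=m'=1$ gives the diagonal value $G_2(j,j)=32L(\chi_{12},1)-24\log2$. For the composite discriminant $D=-15$ both newforms of weight $3$ have complex multiplication, and we get $\tr_{1/3}\tr_{2/5}(G_2)=4\log(1+\sqrt2)$.
\end{example}

We next determine when the cuspidal part can be absorbed into the logarithms. Let $\lambda$ be a finitely supported $\Q$-valued function on the admissible integers. It is a \emph{relation} for $S^-_{2n+1}(D)$ if $\sum_M\lambda(M)c(M)=0$ for every form $\sum_Mc(M)q^M$ in this space. Put
\[
\mathcal T_\lambda(M')=\sum_M\lambda(M)M^n\,\frac{\tr_m\tr_{m'}(G_{2n})}{\sqrt{|D|mm'}}.
\]
Following the list in \cite[Remark~1.2]{HIPS}, consider the integers $|D|(4MM'-x^2)\geq0$ with $x\in\Z$ and $\lambda(M)\neq0$. Let $\mathcal V_\lambda(M')$ be the $\Q$-span of the numbers $\log(\varepsilon_\Delta)/\sqrt\Delta$ belonging to the real quadratic fields generated by their square roots, together with all $\log p$ if one of these integers is a square.

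\begin{theorem}\label{thm:iff}
Let $D<0$ be a fundamental discriminant and let $n\geq1$.
\begin{enumerate}
\item If $\lambda$ is a relation for $S^-_{2n+1}(D)$, then $\mathcal T_\lambda(M')\in\mathcal V_\lambda(M')$ for all admissible $M'$.
\item If $\lambda$ is not a relation, then for a set of admissible $M'$ of positive lower density the number $\mathcal T_\lambda(M')$ lies outside the $\overline\Q$-span of $\mathcal V_\lambda(M')$.
\end{enumerate}
In particular, all double traces of $G_{2n}$ are combinations of the listed logarithms if and only if $S^-_{2n+1}(D)=\{0\}$. This happens if and only if every newform in $S_{2n+1}(\Gamma_0(|D|),\chi_D)$ has complex multiplication.
\end{theorem}

For odd $s$, the results of \cite{HIPS} concern traces twisted by a genus character. Our method treats both parities at once and needs no character. For $\mu\in\dD/\OD$ let $\tr_{m,\mu}$ be the part of $\tr_m$ with $b\in\mu$. Let $S_{s+1,L}$ be the space of vector-valued cusp forms of weight $s+1$ for the lattice $L$ of integral hermitian matrices, as in Section~\ref{sec:prelim}.

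\begin{theorem}\label{thm:parity}
Let $D<0$ be a fundamental discriminant, let $s\geq2$ be an integer, and let $\lambda(m,\mu)$ be a rational relation for $S_{s+1,L}$. Then for all $m'>0$ and $\mu'\in\dD/\OD$ the number
\[
\frac1{\sqrt{|D|}}\sum_{m,\mu}\lambda(m,\mu)(mm')^{\frac{s-1}2}\big(\tr_{m,\mu}+(-1)^s\tr_{m,-\mu}\big)\tr_{m',\mu'}(G_s)
\]
lies in the $\Q$-span of the numbers $\log p$ and $\log(\varepsilon_\Delta)/\sqrt\Delta$.
\end{theorem}

Corollary~\ref{cor:general} gives the same conclusion for genus averages on any even lattice of signature $(1,3)$. This allows arbitrary congruence conditions as well as cocompact groups.

We use neither theta lifts nor harmonic Maass forms. The argument runs as follows.
\begin{enumerate}
\item We sum the Petersson formula over the indices $m'r^2$ with weight $r^{-w}$ and apply Poisson summation in $r$. The dual sum consists of singular series of a ternary lattice, weighted by a Bessel integral (Proposition~\ref{prop:summation}).
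\item At $w=1$ the Bessel integral is $T_s(y)$ on $[-1,1]$ and $\sqrt{y^2-1}\,\varphi_s(y)$ for $y>1$. By Siegel's formula the terms with $|y|>1$ add up to a trace of $G_s$ (Theorem~\ref{thm:general}).
\item To make the finite part explicit, we apply the same summation formula to a lattice of signature $(3,1)$. This gives a second expansion of the same $L$-values, and we compare the two as $n\to\infty$. In this way we avoid computing ternary local densities at the bad primes.
\item Each individual logarithm is allowed only for a set of $M'$ of density zero. Theorem~\ref{thm:iff}(2) then follows from Baker's theorem and Serre's theorem on lacunary cusp forms.
\end{enumerate}

\begin{remark}
The use of Siegel's formula for the orthogonal complement of a special point is taken from \cite{HIPS}, where Theorem~\ref{thm:iff}(1) and the even case of Theorem~\ref{thm:parity} are proved for prime $D$ away from the diagonal. Formulas relating symmetric square $L$-functions to the series $\mathcal L_\Delta$ are due to Zagier \cite{Zagier}. For real quadratic fields he connected them with the intersection numbers of Hirzebruch and Zagier \cite{HZ}, whose shape our $A_x$ resembles. Balkanova and Frolenkov \cite{BF} derived such a formula in level one from the Petersson formula, and step (1) is a vector-valued form of that argument.
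\end{remark}

\begin{remark}
Two questions about double traces remain open here. Theorem~\ref{thm:iff}(2) concerns the listed logarithms: we do not prove that $\pi L(\Sym^2g,1)/L(\Ad g,1)$ is not a linear form in other logarithms of algebraic numbers. Also, for odd $s$ Theorem~\ref{thm:parity} evaluates differences of traces, and gives no information on the full trace $\tr_m\tr_{m'}(G_s)$.
\end{remark}

Section~\ref{sec:prelim} collects the facts on modular forms that we need, and Section~\ref{sec:summation} contains the summation formula. In Section~\ref{sec:traces} we relate it to the Green's function and prove Theorem~\ref{thm:parity}. Theorems~\ref{thm:formula} and~\ref{thm:iff} are proved in Section~\ref{sec:evaluation}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Petersson formula for the Weil representation}\label{sec:petersson}

Let $(L,Q)$ be an even lattice of signature $(2+\eta,2-\eta)$ with $\eta=\pm1$. Write $(\cdot,\cdot)$ for the bilinear form with $(X,X)=2Q(X)$, let $L'$ be the dual lattice, and put $d_L=|L'/L|=-\det L$. With $e(z)=e^{2\pi iz}$, the Weil representation of $\SL_2(\Z)$ on $\C[L'/L]$ is given by
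\[
\rho_L(T)\e_\mu=e(Q(\mu))\e_\mu,\qquad \rho_L(S)\e_\mu=\frac{i^{-\eta}}{\sqrt{d_L}}\sum_\nu e(-(\mu,\nu))\e_\nu.
\]
Let $s\geq2$ be an integer, and let $S_{s+1,L}$ be the space of cusp forms $f=\sum c_f(m,\mu)q^m\e_\mu$ of weight $s+1$ for $\rho_L$. A \emph{rational relation} for it is a finitely supported $\Q$-valued function $\lambda(m,\mu)$ with $\sum\lambda(m,\mu)c_f(m,\mu)=0$ for all $f$. Petersson norms are not divided by the volume.

Fix $\mu\in L'/L$ and a positive $m\in\Z+Q(\mu)$, and put $L_{m,\mu}=\{X\in L+\mu: Q(X)=m\}$. For $Y\in L'$ with $Q(Y)>0$ define
\[
\Pi(m,\mu;Y)=\frac{(s-1)!}{\big(4\pi\sqrt{mQ(Y)}\big)^s}\sum_f\overline{c_f(m,\mu)}\,c_f(Q(Y),Y+L),
\]
where $f$ runs through an orthonormal basis of $S_{s+1,L}$. For $c\in\N$ and any $Y\in L'$ put
\[
K_c(Y)=\frac{i^\eta}{c^2\sqrt{d_L}}\sum_{a\in(\Z/c\Z)^\times}\ \sum_{X\in(L+\mu)/cL}e\Big(\frac{a(m-Q(X))+(X,Y)}c\Big).
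\]

\begin{lemma}\label{lem:petersson}
For $Q(Y)>0$ we have $|K_c(Y)|\leq c$ and
\[
\Pi(m,\mu;Y)=\frac12\sum_\pm(\pm1)^s\one_{\pm Y\in L_{m,\mu}}+\frac{\pi}{i^{s+1}}\sum_{c\geq1}\sum_\pm\frac{K_c(\pm Y)}cJ_s\Big(\pm\frac{4\pi\sqrt{mQ(Y)}}c\Big).
\]
\end{lemma}

\begin{proof}
The left-hand side is $(m/Q(Y))^{s/2}$ times the coefficient of index $(Q(Y),Y+L)$ of the Poincar\'e series $\frac12\sum_{\gamma\in\langle T\rangle\backslash\SL_2(\Z)}(q^m\e_\mu)|_{s+1}\gamma$. Its Fourier expansion \cite[Section~1.2]{Bruinier} has the stated form, with the Kloosterman sum
\[
\sum_{d\in(\Z/c\Z)^\times}\overline{\langle\rho_L(\gamma)\e_{Y+L},\e_\mu\rangle}\,e\Big(\frac{am+dQ(Y)}c\Big),\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},
\]
in place of $K_c(Y)$. The terms with the lower sign come from $-\gamma$, because $\rho_L(-1)\e_\mu=-\e_{-\mu}$. By unitarity the sum is at most $c$ in absolute value. It equals $K_c(Y)$ by Shintani's formula \cite[Proposition~1.1]{Bruinier}, which for $c>0$ reads
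\[
\langle\rho_L(\gamma)\e_{Y+L},\e_\mu\rangle=\frac{i^{-\eta}}{c^2\sqrt{d_L}}\sum_{X\in(L+\mu)/cL}e\Big(\frac{aQ(X)-(X,Y)+dQ(Y)}c\Big).\qedhere
\]
\end{proof}

\subsection{Modular forms of level $|D|$}\label{sec:plus}

For $\eta=\pm1$ let $L_\eta$ be the lattice of triples $(a,b,c)\in\Z\times\OD\times\Z$ with $Q=ac+\eta|b|^2$. It has signature $(2+\eta,2-\eta)$ and discriminant group $\dD/\OD$. The lattice of integral hermitian matrices is $L_{-1}$.

Write $D=\prod_{p\mid D}p^*$ as a product of prime discriminants. For $p\mid D$ the character $(\cdot,D)_p$ has conductor $D\Z_p$. Its kernel is the group of local norms, which contains $|D|$. This gives two facts.
\begin{enumerate}[(a)]
\item The norm maps the Haar measure on $\Q_p(\sqrt D)$ that gives the integers volume $1$ to the measure $(1+(u,D)_p)\,du$ on $\Q_p$.
\item For non-zero $a,M\in\Z_p$, the mean of $(u,D)_p$ over $u\in M+aD\Z_p$ is $(M,D)_p$ if $M\mid a$, and $0$ otherwise.
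\end{enumerate}
For any integer $\eta$ coprime to $D$, let $r_\eta(M)$ be the number of $\mu\in\dD/\OD$ with $\eta|D||\mu|^2\equiv M \pmod D$. By (a) and (b),
\[
r_\eta(M)=\prod_{p\mid D}\big(1+\chi_{p^*}(\eta M)\big).
\]
Note that $M\in\N$ is admissible exactly when $r_{-1}(M)>0$. Let $\mathcal S=S_{2n+1}(\Gamma_0(|D|),\chi_D)$, and let $\mathcal S^\eta$ be the subspace of forms supported on the $M$ with $r_\eta(M)>0$. Thus $\mathcal S^{-1}=S^-_{2n+1}(D)$.

We use the following results from \cite[Section~4.6]{Miyake}. As $\chi_D$ is primitive, the newforms are an orthogonal basis of $\mathcal S$, and a form in $\mathcal S$ is determined by its coefficients at indices coprime to $D$. For a newform $g$ and $p\mid D$ one has $|a_g(p)|=1$. For each factorization $D=D_1D_2$ into fundamental discriminants (allowing $1$) there is a newform $g_{D_1}\in\mathcal S$ whose normalized $p$-th coefficient is $\chi_{D_1}(p)a_g(p)$ if $p\nmid D_1$, and $\chi_{D_2}(p)\overline{a_g(p)}$ if $p\mid D_1$. Put $g^\eta=\sum_{D_1}\chi_{D_1}(\eta)g_{D_1}$. Expanding \eqref{eq:cg} and using the product formula for the Hilbert symbol, we find for $\eta=\pm1$ that
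\begin{equation}\label{eq:geta}
g^{\eta}=\sum_Mc_g^\eta(M)M^nq^M,\qquad\overline{c_g^\eta(M)}=\eta\,c_g^\eta(M).
\end{equation}
The next lemma is essentially known; compare \cite{Krieg,BB,Ikeda}. We include a proof because we need both signs and the exact norm.

\begin{lemma}\label{lem:plus}
Let $\eta=\pm1$, and let $V\subseteq\C[\dD/\OD]$ be the space of vectors whose $\mu$-th entry depends only on $|\mu|^2$ modulo $\Z$.
\begin{enumerate}
\item The space $V$ is stable under $\rho_{L_\eta}$. The map $\Phi(f)=\sum_\mu f_\mu(|D|\tau)$ is an isomorphism from the $V$-valued forms in $S_{2n+1,L_\eta}$ onto $\mathcal S^\eta$, and $\|\Phi(f)\|^2=2^\omega|D|^{-2n}\|f\|^2$.
\item The orthogonal projection of a newform $g$ to $\mathcal S^\eta$ is $2^{-\omega}g^\eta$.
\item We always have $g^{+1}\neq0$, and $g^{-1}=0$ if and only if $g$ has complex multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
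Let $\eta$ run through $2^\omega$ integers, including $\pm1$, for which $(\chi_{p^*}(\eta))_{p\mid D}$ runs through all sign vectors. Let $\rho_\eta$ be the conjugate of $\rho_{L_1}$ under the automorphism $e(1/|D|)\mapsto e(\eta/|D|)$. Then $\rho_{-1}=\rho_{L_{-1}}$.

The elements $\mu$ counted by $r_\eta(M)$ form one orbit under the isometries of $\dD/\OD$. Indeed, if $p\mid M$, the $p$-part of $\mu$ is unique. If $p\nmid M$, it generates the $p$-part of $\dD/\OD$, and two choices differ by a local unit of norm $\equiv1\pmod D$. Hence $V$ is the space of invariants of the isometry group, and gives a subrepresentation $V_\eta$ of $\rho_\eta$. Counting the residues with $r_\eta(M)>0$ shows that $\dim V=2^{-\omega}\iota$, where $\iota=|D|\prod_{p\mid D}(1+p^{-1})$ is the index of $\Gamma^0(|D|)$ in $\SL_2(\Z)$.

The eigenvalues of $T$ on $V_\eta$ are simple, and $\e_0$ is an eigenvector. So any subrepresentation, or else its orthogonal complement, contains $\e_0$. It then contains $\mathfrak v=\sum_\mu\e_\mu$, a multiple of $\rho_\eta(S)\e_0$, and hence all eigenvectors of $T$ in $V_\eta$. Therefore the $V_\eta$ are irreducible, and their $T$-eigenvalues show that they are pairwise non-isomorphic.

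The group $\Gamma_0(|D|)$ acts on $\e_0$ through $\chi_D$, so $\Gamma^0(|D|)$ acts on $\mathfrak v$ through $\chi_D$. By Frobenius reciprocity and a comparison of dimensions, the maps $u\mapsto\langle\rho_\eta(\cdot)u,\mathfrak v\rangle$ identify $\bigoplus_\eta V_\eta$ with the representation induced from this character. By Schur's relations the summands are orthogonal, and squared lengths are multiplied by $\iota|\mathfrak v|^2/\dim V=2^\omega|D|$. The substitution $\tau\mapsto|D|\tau$ multiplies squared Petersson norms by $|D|^{-2n-1}$. It follows that $\Phi$ scales norms as claimed, and that $\mathcal S$ is the orthogonal sum of the images of the spaces of $V_\eta$-valued cusp forms.

The image belonging to $\eta$ lies in $\mathcal S^\eta$. For $M$ coprime to $D$ exactly one $\eta$ has $r_\eta(M)>0$, so the sum of the $\mathcal S^\eta$ is direct. This proves (1). It also shows that the projection of $g$ has coefficient $2^{-\omega}r_\eta(M)a_g(M)M^n$ at such $M$. The same is true of $2^{-\omega}g^\eta$, which gives (2).

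For (3), note first that $c_g^+(1)=2^\omega$. If $g$ has no complex multiplication, the $g_{D_1}$ are distinct, so $g^{-1}\neq0$. Otherwise the automorphic representation of $g$ is isomorphic to its twist by an odd quadratic character $\xi$. This representation is unramified at $p\nmid D$. At $p\mid D$ it is a principal series whose two characters restrict to $1$ and $\chi_{p^*}$ on $\Z_p^\times$. Hence $\xi=\chi_{D_1}$ for some $D_1<0$ as above, and $g=g_{D_1}$. Then $g^{-1}=(g_{D_1})^{-1}=\chi_{D_1}(-1)g^{-1}=-g^{-1}$.
\end{proof}

\subsection{Symmetric square $L$-functions}\label{sec:sym}

By Deligne's bound we can write $a_g(p)=\alpha_p+\chi_D(p)\alpha_p^{-1}$ with $|\alpha_p|=1$, for every prime $p$. For $\mathrm{Re}(w)>1$ put
\begin{align*}
L(\Sym^2g,w)^{-1}&=\prod_p(1-\alpha_p^2p^{-w})(1-\chi_D(p)p^{-w})(1-\alpha_p^{-2}p^{-w}),\\
L(\Ad g,w)^{-1}&=\prod_p(1-\chi_D(p)\alpha_p^2p^{-w})(1-p^{-w})(1-\chi_D(p)\alpha_p^{-2}p^{-w}).
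\end{align*}
If $g$ has no complex multiplication, then $L(\Sym^2g,w)$ is entire \cite{GJ} and non-zero at $w=1$ \cite{JS}. Its Euler factors are positive for real $w>1$, so $L(\Sym^2g,1)>0$. For every $g$, the Rankin--Selberg formula gives
\begin{equation}\label{eq:RS}
\|g\|^2=\frac{2|D|(2n)!}{\pi(4\pi)^{2n+1}}L(\Ad g,1).
\end{equation}

Fix $\eta=\pm1$. Let $W_g(M)$ be the expression \eqref{eq:cg} with the factors for $p\nmid M$ left out, so that $c_g^\eta(M)=r_\eta(M)W_g(M)$.

\begin{lemma}\label{lem:spectral}
Let $L=L_\eta$ and $s=2n$, and let $Y\in L'$ have $Q(Y)=m'>0$. Then
\[
\sum_\mu\Pi(m,\mu;Y)=\frac{\pi^2}{2^\omega n|D|}\sum_g\frac{\overline{c_g^\eta(M)}\,W_g(M')}{L(\Ad g,1)},
\]
where $\mu$ runs through the classes with $Q(\mu)\equiv m\pmod\Z$ and $g$ through all newforms.
\end{lemma}

\begin{proof}
Forms with values in $V^\perp$ do not contribute. For $V$-valued $f$, the sum $\sum_\mu c_f(m,\mu)$ is the $M$-th coefficient of $\Phi(f)$, and $r_\eta(M')c_f(m',Y+L)$ is the $M'$-th. The reproducing kernel of $\mathcal S^\eta$ is the projection of that of $\mathcal S$. By Lemma~\ref{lem:plus} the left-hand side is therefore
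\[
\frac{(2n-1)!}{2^\omega(4\pi)^{2n}}\sum_g\frac{\overline{c_g^\eta(M)}\,W_g(M')}{\|g\|^2}.
\]
Now insert \eqref{eq:RS}.
\end{proof}

Define $\kappa_w$ and $\kappa_w^0$ by
\[
\kappa_w(M)=\prod_{p\nmid D}\ \sum_{j=0}^{\nu_p(M)}\frac{\chi_D(p)^j}{p^{jw}}\ \prod_{p\mid D}\Big(1+\frac{(\eta M,D)_p}{p^{\nu_p(M)w}}\Big)=\sum_{r^2\mid M}r^{-2w}\kappa_w^0(M/r^2).
\]
Both functions vanish at $M$ if $r_\eta(M)=0$.

\begin{lemma}\label{lem:sym}
For $w>1$ and $M\in\N$ we have
\[
\sum_{r^2\mid M}\frac{\kappa_w^0(M/r^2)}{r^w}\sum_{u\geq1}\frac{W_g(Mu^2/r^2)}{u^w}=\frac{L(\Sym^2g,w)}{\zeta(2w)}\,c_g^\eta(M).
\]
\end{lemma}

\begin{proof}
All arguments lie in the square class of $M$. Hence the Hilbert symbols do not vary, and both sides are Euler products. Fix $p$, and put $z=p^{-w}$, $k=\nu_p(M)$, $\chi=\chi_D(p)$, $\alpha=\alpha_p$ and $\epsilon=(\eta M,D)_p$. Write $c_j,W_j,\kappa_j$ for the $p$-factors of $c_g^\eta,W_g,\kappa_w$ at valuation $j$. By the definition of $\kappa_w^0$, the $p$-factor on the left is
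\begin{equation}\label{eq:localleft}
\sum_{j\geq0,\ j\equiv k\,(2)}z^{|k-j|/2}\kappa_{\min(k,j)}W_j.
\end{equation}
We have $c_j=\alpha^j+\epsilon\alpha^{-j}$ if $p\mid D$, and $c_j=(\alpha^{j+1}-(\chi/\alpha)^{j+1})/(\alpha-\chi/\alpha)$ otherwise. These Laurent polynomials in $\alpha$ define $c_j$ for all $j\in\Z$. Since
\[
\frac{1-z^2}{(1-\alpha^2z)(1-\alpha^{-2}z)}=\sum_{l\in\Z}z^{|l|}\alpha^{\pm2l},
\]
the $p$-factor on the right is $(1-\chi z)^{-1}\sum_{l\in\Z}z^{|l|}c_{k+2l}$.

If $p\nmid D$, then $c_{-1}=0$ and $c_{-2-j}=-\chi^{j+1}c_j$. So for $j\geq0$ the coefficient of $c_j=W_j$ is $z^{|k-j|/2}(1-(\chi z)^{\min(k,j)+1})/(1-\chi z)$. If $p\mid D$, then $c_{-j}=\epsilon c_j$. So for $j>0$ the coefficient of $c_j=W_j$ is $z^{|k-j|/2}(1+\epsilon z^{\min(k,j)})$, while for even $k$ the term $j=0$ is $z^{k/2}c_0=z^{k/2}\kappa_0W_0$. In both cases we obtain \eqref{eq:localleft}.
\end{proof}

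\section{Singular series and a summation formula}\label{sec:summation}

Let $L,s,m,\mu$ be as in Section~\ref{sec:petersson}. Fix a primitive vector $Y\in L'$ with $m'=Q(Y)>0$, so that $(L,Y)=\Z$. The ternary lattice $N=L\cap Y^\perp$ has $\det N=-2m'd_L$. Implied constants may depend on these data and on $\epsilon>0$.

\subsection{The singular series}

For $t\in(\mu,Y)+\Z$ choose $X_t\in L+\mu$ with $(X_t,Y)=t$, and put
\[
y_t=\frac t{2\sqrt{mm'}},\qquad v_t=X_t-\frac t{2m'}Y\in N\otimes\Q,\qquad\delta_t=d_L(4mm'-t^2).
\]
The function $F_t(v)=Q(X_t+v)-m=Q(v_t+v)-m(1-y_t^2)$ is a polynomial on $N$ with integer coefficients. Define
\[
S_c(t)=\frac1{c^3}\sum_{a\in(\Z/c\Z)^\times}\ \sum_{v\in N/cN}e\Big(\frac{aF_t(v)}c\Big),\qquad\Sg_t(w)=\sum_{c\geq1}S_c(t)c^{1-w}.
\]
The sum $S_c(t)$ is multiplicative in $c$ and depends only on $t$ modulo $c$. The $p$-th Euler factor of $\Sg_t$ takes at $w=1$ the value $\lim_{j}p^{-2j}\#\{v\in N/p^jN: p^j\mid F_t(v)\}$, the local density of $F_t=0$.

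\begin{lemma}\label{lem:singular}
The series $\Sg_t$ continues meromorphically to $\mathrm{Re}(w)>1/2$, and the following hold.
\begin{enumerate}
\item For fixed $w>1$ we have $\sum_c|S_c(t)|c^{1-w}\ll(1+|t|)^\epsilon$.
\item If $|y_t|>1$, then $\Sg_t$ is holomorphic at $w=1$, and its value there is the product of the local densities. Moreover $\Sg_t(w)\ll|t|^\epsilon$ uniformly for $1\leq w\leq3/2$.
\item If $|y_t|\leq1$ and $\eta=-1$, then $\Sg_t$ is holomorphic at $w=1$. If $\delta_t$ is not a square, then $\pi^2\Sg_t(1)\in\Q\cdot\log(\varepsilon_\Delta)/\sqrt\Delta$, where $\Delta$ is the discriminant of $\Q(\sqrt{\delta_t})$. Otherwise $\pi^2\Sg_t(1)\in\Q\cdot\log p$ for some prime $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Squaring the inner Gauss sum gives $|S_{p^j}(t)|\leq|\det N|_p^{-1/2}p^{-j/2}$. So each Euler factor converges absolutely for $\mathrm{Re}(w)>1/2$, and for $w\geq1$ the sum of the absolute values of its terms is bounded independently of $p$ and $t$. By Igusa's theorem \cite{Igusa} the factor lies in $\Q(p^{-w})$.

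Call $p$ \emph{good} if $2d_L$ and $m'$ are units at $p$, and if $\delta_t$ is zero or a unit at $p$. Diagonalize $N\otimes\Q$ as $\langle a_1,a_2,a_3\rangle$. Then $-a_1a_2a_3\,m(1-y_t^2)$ equals $\delta_t$ up to a non-zero square. Let $p$ be good. If $\delta_t\neq0$, the evaluation of Gauss sums gives $S_p(t)=(\frac{\delta_t}p)p^{-1}$ and $S_{p^j}(t)=0$ for $j\geq2$. If $\delta_t=0$, it gives $S_{p^j}(t)=0$ for odd $j$ and $S_{p^j}(t)=(1-p^{-1})p^{-j/2}$ for even $j>0$. Thus at good primes $\Sg_t$ has the Euler factors of
\[
L(\chi_\Delta,w)/\zeta(2w)\quad(\delta_t\neq0),\qquad\zeta(2w-1)/\zeta(2w)\quad(\delta_t=0),
\]
where $\Delta=1$ if $\delta_t$ is a non-zero square. The other primes divide a non-zero integer of size $O(1+t^2)$, and each changes the product by a bounded factor. Together with the bound $L(\chi_\Delta,w)\ll\log|\Delta|$ for $\Delta<0$ and $w\geq1$, this proves (1) and (2). The class number formula gives the non-square case of (3).

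Finally, let $\delta_t$ be a square and $\eta=-1$. We argue as in \cite[Remark~3.7]{HIPS}. As $N$ is definite, it is anisotropic at some prime $p$. A ternary form that represents $-a_1a_2a_3$ is isotropic, so for $\delta_t\neq0$ the local density at $p$ is zero. For $\delta_t=0$ the set where $p^j\mid Q(v)$ has volume $O(p^{-3j/2})$, so the density is again zero. This zero cancels the simple pole at $w=1$. The derivative of the $p$-th Euler factor there is a rational multiple of $\log p$, which completes the proof.
\end{proof}

\subsection{The summation formula}

For $y\in\R$, $1\leq w\leq3/2$ and $\theta\geq0$ put
\[
I_s(y,w,\theta)=\frac s{2i^s}\int_\R|u|^{-w}J_s(u)e^{-\theta|u|+iuy}\,du,\qquad I_s(y,w)=I_s(y,w,0).
\]

\begin{lemma}\label{lem:bessel}
The function $I_s(y,w,\theta)$ is continuous, and it is $O((1+|y|)^{-3/2})$ uniformly in $w$ and $\theta$. Moreover,
\[
I_s(y,1)=\begin{cases}T_s(y),&|y|\leq1,\\ \sgn(y)^s\big(|y|+\sqrt{y^2-1}\big)^{-s},&|y|>1.\end{cases}
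\]
\end{lemma}

\begin{proof}
The integral equals $\Lambda(\theta-iy)+(-1)^s\Lambda(\theta+iy)$, where $\Lambda(z)=\int_0^\infty u^{-w}J_s(u)e^{-zu}du$. Since $J_s(u)\ll\min(u^2,u^{-1/2})$, the function $\Lambda$ is bounded and continuous in $w$ and in $\mathrm{Re}(z)\geq0$. Termwise integration for $\mathrm{Re}(z)>1$ and analytic continuation give
\[
\Lambda(z)=z^{w-s-1}\sum_{j\geq0}\frac{(-1)^j\Gamma(s+2j+1-w)}{j!\,(s+j)!\,2^{s+2j}}z^{-2j}\qquad(|z|>1).
\]
The bound follows, as $w-s-1\leq-3/2$. For $w=1$ we have $\Lambda(z)=s^{-1}(z+\sqrt{z^2+1})^{-s}$ by \cite[Section~13.2]{Watson}. Letting $z\to\mp iy$ gives the stated values.
\end{proof}

By Deligne's bound, $\Pi(m,\mu;rY)\ll r^\epsilon$. Hence the series
\[
Z(m,\mu;Y;w)=\sum_{r\geq1}r^{-w}\,\Pi(m,\mu;rY)
\]
converges absolutely for $w>1$.

\begin{proposition}\label{prop:summation}
Put $\beta=4\pi\sqrt{mm'}$. For $1<w\leq3/2$ we have
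\[
Z(m,\mu;Y;w)=\frac12\sum_{\substack{r\in\Z\\ rY\in L_{m,\mu}}}\frac{\sgn(r)^s}{|r|^w}+\frac{2\pi\eta\,\beta^{w-1}}{s\sqrt{d_L}}\sum_{t\in(\mu,Y)+\Z}\Sg_t(w)I_s(y_t,w).
\]
\end{proposition}

\begin{proof}
Multiply the $r$-th term of $Z$ by $e^{-\theta r}$ with $\theta>0$, and apply Lemma~\ref{lem:petersson}. As $\theta\to0$, the left-hand side tends to $Z$ and the diagonal terms tend to the first sum on the right. The remaining part is
\begin{equation}\label{eq:offdiag}
\frac\pi{i^{s+1}}\sum_{c\geq1}\frac1c\sum_{r\in\Z}K_c(rY)h_c(r),\qquad h_c(r)=e^{-\theta|r|}|r|^{-w}J_s(\beta r/c),
\end{equation}
with $h_c(0)=0$. It converges absolutely because $|K_c|\leq c$ and $J_s(u)\ll u^2$. Sorting the vectors $X$ in $K_c$ according to $t=(X,Y)$, we get
\[
K_c(rY)=\frac{i^\eta c}{\sqrt{d_L}}\sum_{t\bmod c}S_c(t)\,e(rt/c).
\]
The function $h_c$ is continuous and decays exponentially, and
\[
\int_\R h_c(r)e(rt/c)\,dr=\frac{2i^s}s\Big(\frac c\beta\Big)^{1-w}I_s(y_t,w,\theta c/\beta).
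\]
By Lemma~\ref{lem:bessel} we may apply Poisson summation. Since $i^{\eta-1}=\eta$, it turns \eqref{eq:offdiag} into
\[
\frac{2\pi\eta\,\beta^{w-1}}{s\sqrt{d_L}}\sum_{c\geq1}\sum_tS_c(t)c^{1-w}I_s(y_t,w,\theta c/\beta).
\]
By Lemma~\ref{lem:singular}(1) and Lemma~\ref{lem:bessel}, this double sum has a summable majorant independent of $\theta$. We let $\theta\to0$ and interchange the sums.
\end{proof}

\section{Traces of the Green's function and Siegel's formula}\label{sec:traces}

\subsection{Arbitrary lattices of signature $(1,3)$}

We keep the notation of Section~\ref{sec:summation} and take $\eta=-1$. Let $H\cong\SO(N\otimes\Q)$ be the stabilizer of $Y$ in $\SO(L\otimes\Q)$, and let $dh$ be the invariant probability measure on $H(\Q)\backslash H(\A_f)$. We define the \emph{genus average}
\[
\mathcal G_s(m,\mu;Y)=\pi\int_{H(\Q)\backslash H(\A_f)}\ \sum_{\substack{X\in h(L+\mu)\\ Q(X)=m}}\sgn\big((X,Y)\big)^s\,\varphi_s\Big(\frac{|(X,Y)|}{2\sqrt{mm'}}\Big)\,dh.
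\]
The argument of $\varphi_s$ is the hyperbolic cosine of the distance between the points of $\H^3$ given by $X$ and $Y$. The integral is a finite weighted sum over the classes in a genus.

\begin{theorem}\label{thm:general}
The limit $Z(m,\mu;Y;1)$ of $Z(m,\mu;Y;w)$ as $w\to1^+$ exists, and
\[
\mathcal G_s(m,\mu;Y)=-\sqrt{\frac m{m'}}\bigg(\frac{4\pi^2}{\sqrt{d_L}}\sum_{|y_t|\leq1}\Sg_t(1)T_s(y_t)+2\pi s\,Z(m,\mu;Y;1)\bigg).
\]
\end{theorem}

\begin{proof}
Put $\mathcal D=\sum_{rY\in L_{m,\mu}}\sgn(r)^s$. Every $r\in\Z$ in this sum has $|r|=\sqrt{m/m'}$. By Lemmas~\ref{lem:singular} and~\ref{lem:bessel} we can let $w\to1^+$ termwise in Proposition~\ref{prop:summation}. This gives
\begin{equation}\label{eq:limit}
2\pi s\sqrt{\frac m{m'}}\,Z(m,\mu;Y;1)=\pi s\mathcal D-\frac{4\pi^2}{\sqrt{d_L}}\sqrt{\frac m{m'}}\sum_t\Sg_t(1)I_s(y_t,1).
\end{equation}

The vectors $X\in h(L+\mu)$ with $Q(X)=m$ and $(X,Y)=t$ correspond to the $v\in h(v_t+N)$ with $-Q(v)=m(y_t^2-1)$. There are none if $|y_t|<1$. Those with $|y_t|=1$ are the multiples $rY\in L_{m,\mu}$, and they contribute $-\pi s\mathcal D$ to $\mathcal G_s$.

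For $|y_t|>1$ we use Siegel's formula for cosets of a definite ternary lattice; see \cite{Weil,Shimura}, or \cite[Theorem~3.9]{HIPS}. It states that for $\ell>0$ the average over $h$ of the number of $v\in h(v_t+N)$ with $-Q(v)=\ell$ is $4\pi\sqrt{2\ell/|\det N|}$ times the product of the local densities. In our case the average is
\[
\frac{4\pi}{\sqrt{d_L}}\sqrt{\frac m{m'}}\sqrt{y_t^2-1}\;\Sg_t(1).
\]
By Lemma~\ref{lem:bessel} we conclude that
\[
\mathcal G_s(m,\mu;Y)=-\pi s\mathcal D+\frac{4\pi^2}{\sqrt{d_L}}\sqrt{\frac m{m'}}\sum_{|y_t|>1}\Sg_t(1)I_s(y_t,1).
\]
Adding \eqref{eq:limit} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:general}
Let $L$ be an even lattice of signature $(1,3)$, let $s\geq2$ be an integer, and let $\lambda$ be a rational relation for $S_{s+1,L}$. For every primitive $Y\in L'$ with $m'=Q(Y)>0$, the number
\[
\frac1{\sqrt{d_L}}\sum_{m,\mu}\lambda(m,\mu)(mm')^{\frac{s-1}2}\mathcal G_s(m,\mu;Y)
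\]
lies in the $\Q$-span of the numbers $\log p$ and $\log(\varepsilon_\Delta)/\sqrt\Delta$.
\end{corollary}

\begin{proof}
We have $\sum_{m,\mu}\lambda(m,\mu)m^{s/2}\Pi(m,\mu;rY)=0$ for all $r$, so the terms with $Z$ cancel. As $T_s$ has the parity of $s$, the numbers $(mm')^{s/2}T_s(y_t)$ are rational. Now apply Lemma~\ref{lem:singular}(3).
\end{proof}

\subsection{Binary hermitian forms}

Let $L=L_{-1}$. We write $\tr^0$ for a trace restricted to the vectors that are primitive in $L'$. The following lemma extends the argument of \cite[Section~4.2]{HIPS} from prime discriminants to all $D$.

\begin{lemma}\label{lem:genus}
Let $Y\in L+\mu'$ be positive definite and primitive in $L'$, with $Q(Y)=m'$. Then
\[
\big(\tr_{m,\mu}+(-1)^s\tr_{m,-\mu}\big)\tr^0_{m',\mu'}(G_s)=\tr^0_{m',\mu'}(1)\,\mathcal G_s(m,\mu;Y).
\]
\end{lemma}

\begin{proof}
The group $\widetilde G=\{\gamma\in\GL_2(\Q(\sqrt D)):\det\gamma\in\Q^\times\}$ acts by $X\mapsto\gamma X\overline\gamma^{\,t}/\det\gamma$, and $G=\SO(L\otimes\Q)$ is its quotient by $\mathbb G_m$. Let $G(\Q)^+$ be the image of the elements of positive determinant; it is the stabilizer of the cone of positive definite matrices. Let $U$ be the image of $\widetilde G(\hat\Z)$. Strong approximation for $\SL_2$ over $\Q(\sqrt D)$ and the equality $\A_f^\times=\Q_{>0}\hat\Z^\times$ give
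\[
G(\A_f)=G(\Q)^+U,\qquad G(\Q)^+\cap U=\Gamma.
\]

The group $\widetilde G(\Z_p)$ is generated by elementary matrices and by the matrices $\mathrm{diag}(u,1)$ with $u\in\Z_p^\times$, which act by $(a,b,c)\mapsto(ua,b,c/u)$. Hence $U$ acts trivially on $L'/L$. Take a primitive vector of $L'\otimes\Z_p$. Elementary matrices make $a$ a unit, a diagonal matrix makes $a=1$, and another elementary matrix moves $b$ to any representative of its class. So the set $\mathcal Y$ of positive definite primitive vectors in $L_{m',\mu'}$ is the set of positive definite rational vectors in $UY$.

Write $h\in H(\A_f)$ as $h=\gamma u$ with $\gamma\in G(\Q)^+$ and $u\in U$, and send $h$ to $Y_h=\gamma^{-1}Y=uY\in\mathcal Y$. This defines an injection
\[
H(\Q)\backslash H(\A_f)/(H(\A_f)\cap U)\longrightarrow\Gamma\backslash\mathcal Y.
\]
It is onto, since by Witt's theorem each element of $\mathcal Y$ is of the form $\gamma^{-1}Y$ with $\gamma\in G(\Q)^+$, as well as of the form $uY$. We have $H(\Q)\cap hUh^{-1}=\gamma\Gamma_{Y_h}\gamma^{-1}$, so the measure of the double coset of $h$ is proportional to $1/|\Gamma_{Y_h}|$.

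Finally, $h(L+\mu)=\gamma(L+\mu)$. We replace $X$ by $\gamma X$ and separate the positive and the negative definite vectors. This shows that $\pi$ times the integrand of $\mathcal G_s$ at $h$ equals $(\tr_{m,\mu}+(-1)^s\tr_{m,-\mu})\,G_s(\cdot,P_{Y_h})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
The trace $\tr_{m',\mu'}$ is the sum of the $\tr^0_{m'/r^2,\nu}$ over $r^2\mid M'$ and $r\nu=\mu'$. Apply Lemma~\ref{lem:genus} and Corollary~\ref{cor:general} to each non-empty term.
\end{proof}

We also need the mass formula for binary hermitian forms; compare \cite[Chapter~9]{EGM}. In it, $\kappa_w$ is formed with $\eta=-1$.

\begin{lemma}\label{lem:mass}
We have $\tr_m(1)=M\kappa_1(M)/12$ and $\tr_m^0(1)=M\kappa_1^0(M)/12$.
\end{lemma}

\begin{proof}
Normalize Haar measures so that $L$ has covolume $1$ and each $L\otimes\Z_p$ has volume $1$. On the sheet of positive definite matrices of determinant $m$, the measure $dX/dQ$ is $2m/\sqrt{|D|}$ times the hyperbolic volume. Siegel's theorem for indefinite quaternary forms \cite{Siegel} therefore reads
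\[
\tr_m(1)=\frac{2m}{\sqrt{|D|}}\vol(\Gamma\backslash\H^3)\prod_p\delta_p,
\]
where $\delta_p$ is the density of $Q=m$ on $L'\otimes\Z_p$. By Humbert's formula \cite[Chapter~7]{EGM}, the volume is $|D|^{3/2}L(\chi_D,2)/24$.

Let $p\nmid D$ and $\chi=\chi_D(p)$. Counting modulo $p$ shows that the primitive solutions have density $1-\chi p^{-2}$ if $p\nmid M$, and $(1-\chi p^{-2})(1+\chi p^{-1})$ if $p\mid M$. Adding the imprimitive ones gives $\delta_p=(1-\chi p^{-2})\sum_{j\leq\nu_p(M)}\chi^jp^{-j}$. For $p\mid D$, facts (a) and (b) of Section~\ref{sec:plus} give
\[
\delta_p=\int_{\Z_p}\int_{\Z_p}\big(1+(|D|ac-M,D)_p\big)\,dc\,da=1+(-M,D)_p\,p^{-\nu_p(M)}.
\]
Thus $\prod_p\delta_p=\kappa_1(M)/L(\chi_D,2)$, which proves the first formula. The second follows from $\tr_m=\sum_{r^2\mid M}\tr^0_{m/r^2}$.
\end{proof}

\section{Evaluation of the double traces}\label{sec:evaluation}

\subsection{A formula of Zagier type}

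We first apply the summation formula to the lattice $L_{+1}$ of signature $(3,1)$. The result is the counterpart for $D<0$ of a formula in \cite{Zagier}.

\begin{proposition}\label{prop:zagier}
For $B\in\N$ and $1<w\leq3/2$ we have
\begin{align*}
\frac\pi{2^\omega\sqrt{|D|}}\sum_g\frac{L(\Sym^2g,w)}{L(\Ad g,1)}c_g^+(B)={}&\frac{n\sqrt{|D|}\,\zeta(2w)}{\pi B^{w/2}}\one_{\sqrt B\in\N}\\
&+\Big(\frac{4\pi\sqrt B}{|D|}\Big)^{w-1}\sum_{x\in\Z}\mathcal L_{(4B-x^2)/|D|}(w)\,I_{2n}\Big(\frac x{2\sqrt B},w\Big),
\end{align*}
where $g$ runs through all newforms in $\mathcal S$.
\end{proposition}

\begin{proof}
Take $L=L_{+1}$, $s=2n$, $m=B/|D|$ and $Y=(0,1/\sqrt D,0)$. Then $Y$ is primitive in $L'$, $Q(Y)=1/|D|$, and $N$ consists of the triples with $b\in\Z$. We sum Proposition~\ref{prop:summation} over $\mu$. We have $\kappa_w^0(1)=c_g^+(1)=2^\omega$, and $c_g^+(B)$ is real by \eqref{eq:geta}. So Lemmas~\ref{lem:spectral} and~\ref{lem:sym} show that the left-hand side becomes
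\[
\frac{\pi^2}{2^\omega n|D|\zeta(2w)}\sum_g\frac{L(\Sym^2g,w)}{L(\Ad g,1)}c_g^+(B).
\]
The diagonal terms add up to $B^{-w/2}\one_{\sqrt B\in\N}$.

For $X=(a,b,c)\in L'$ write $b=(x+u\sqrt D)/(2\sqrt D)$ with integers $x\equiv uD\pmod2$. Then
\[
(X,Y)=\frac x{|D|},\qquad Q(X)-m=ac+\frac{u^2-\Delta}4,\qquad\text{where }\Delta=\frac{4B-x^2}{|D|}.
\]
For given $x$, the class of $X$ modulo $N$ is determined by $u$ modulo $2$. If $\Delta$ is an integer congruent to $0$ or $1$ modulo $4$, then $x\equiv\Delta D\pmod2$, and exactly one pair $(\mu,t)$ has $t=x/|D|$, namely the one with $u\equiv\Delta\pmod2$. Otherwise there is no such pair.

Let $\varrho(k)$ be the number of $u$ modulo $2k$ with $u^2\equiv\Delta\pmod{4k}$. In $S_k(t)$ the sum over the coordinates $a,c$ contributes a factor $k$. Evaluating the remaining Ramanujan sums shows that $kS_k(t)$ is the Dirichlet convolution of $\varrho$ with the M\"obius function. Hence $\Sg_t(w)=\mathcal L_\Delta(w)/\zeta(2w)$ by \eqref{eq:zagierL}. It remains to multiply by $n\sqrt{|D|}\,\zeta(2w)/\pi$.
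\end{proof}

The two signs are linked by a Hecke relation.

\begin{lemma}\label{lem:hecke}
We have $\displaystyle\overline{c_g^-(M)}\,c_g^-(M')=-\sum_{d\mid\gcd(M,M')}\psi(d)\,c_g^+(MM'/d^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:geta} the left-hand side is $-c_g^-(M)c_g^-(M')$, so we can argue one prime at a time. For $p\nmid D$ we use $a_g(p^k)a_g(p^l)=\sum_{j\leq\min(k,l)}\chi_D(p)^ja_g(p^{k+l-2j})$. For $p\mid D$ put $\alpha=a_g(p)$, $l=\nu_p(M_p)$ and $\epsilon'=(-M_p,D)_p$. Let $k\geq l$ and $\epsilon$ be the same quantities for the other of the two integers. Then $\epsilon\epsilon'=(MM',D)_p$, and
\[
(\alpha^k+\epsilon\alpha^{-k})(\alpha^l+\epsilon'\alpha^{-l})=(\alpha^{k+l}+\epsilon\epsilon'\alpha^{-k-l})+\epsilon'(\alpha^{k-l}+\epsilon\epsilon'\alpha^{l-k}).
\]
The two terms on the right are those with $\nu_p(d)=0$ and $\nu_p(d)=l$.
\end{proof}

\subsection{The exact formula}

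\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Fix $D,M,M'$ and let $n\geq1$ vary. Put
\[
E_n=\frac{\tr_m\tr_{m'}(G_{2n})}{\sqrt{|D|mm'}},\qquad R_n(w)=\frac\pi{2^\omega\sqrt{|D|}}\sum_g\frac{L(\Sym^2g,w)}{L(\Ad g,1)}\,\overline{c_g^-(M)}\,c_g^-(M').
\]
By Lemma~\ref{lem:plus}(3), only newforms without complex multiplication contribute to $R_n$. So $R_n$ is holomorphic at $w=1$.

Call a sequence indexed by $n$ \emph{trigonometric} if it is a finite linear combination of sequences $T_{2n}(y)$ with $0\leq y\leq1$, that is, of sequences $\cos(2n\theta)$ with $0\leq\theta\leq\pi/2$. If such a sequence tends to $0$, then all its coefficients vanish, as one sees by averaging it against $\cos(2n\theta)$.

\emph{Step 1: the sequence $E_n+R_n(1)$ is trigonometric.} Write $\tr_{m'}$ as the sum of the primitive traces $\tr^0_{m'/r^2,\nu}$, where $r^2\mid M'$ and $M'/r^2$ is admissible. Apply Lemma~\ref{lem:genus} and Theorem~\ref{thm:general} to each term, sum over $\mu$, and divide by $2$. The singular series do not depend on $n$, so the terms with $|y_t|\leq1$ give a trigonometric sequence. By Lemma~\ref{lem:spectral}, the sum $Z_r(w)=\sum_\mu Z(m,\mu;Y;w)$ is the same for all primitive $Y$ with $Q(Y)=m'/r^2$, namely
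\[
Z_r(w)=\frac{\pi^2}{2^\omega n|D|}\sum_g\frac{\overline{c_g^-(M)}}{L(\Ad g,1)}\sum_{u\geq1}\frac{W_g(M'u^2/r^2)}{u^w}.
\]
By Lemma~\ref{lem:mass}, the remaining contribution to $E_n$ is
\[
-\frac1{2\sqrt{|D|mm'}}\sum_r\frac{M'\kappa_1^0(M'/r^2)}{12r^2}\cdot r\sqrt{\frac m{m'}}\cdot4\pi nZ_r(1)=-\frac{\pi n\sqrt{|D|}}6\lim_{w\to1^+}\sum_r\frac{\kappa_w^0(M'/r^2)}{r^w}Z_r(w).
\]
This equals $-R_n(1)$ by Lemma~\ref{lem:sym}.

\emph{Step 2: a second expansion of $R_n$.} Insert Lemma~\ref{lem:hecke} into $R_n(w)$, apply Proposition~\ref{prop:zagier} with $B=MM'/d^2$, and call the summation variable there $x/d$. We may drop the condition $d\mid x$, since $\Delta_x/d^2$ is not an integer when it fails. With $y_x=x/(2\sqrt{MM'})$ we obtain
\begin{equation}\label{eq:second}
R_n(w)=nC(w)-\big(4\pi\sqrt{mm'}\big)^{w-1}\sum_{x\in\Z}A_x(w)I_{2n}(y_x,w),
\end{equation}
where $C(w)$ is independent of $n$ and holomorphic at $w=1$. By \eqref{eq:zagierL2} and Lemma~\ref{lem:bessel}, the sum over $|y_x|>1$ converges uniformly for $1\leq w\leq3/2$. The other $A_x$ have at most simple poles at $w=1$. Multiplying \eqref{eq:second} by $w-1$ and letting $w\to1^+$, we find
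\[
\sum_{|y_x|\leq1}T_{2n}(y_x)\operatorname*{Res}_{w=1}A_x(w)=0\qquad\text{for all }n\geq1.
\]
Since $A_{-x}=A_x$, all the residues vanish. We can now set $w=1$ in \eqref{eq:second}. By Lemma~\ref{lem:bessel} and dominated convergence, the sum over $|y_x|>1$ tends to $0$ as $n\to\infty$. Hence
\[
R_n(1)+\sum_{|y_x|\leq1}A_x(1)T_{2n}(y_x)=nC(1)+o(1).
\]

\emph{Step 3: comparison.} The series defining $G_{2n}$ shows that $E_n=nC'+o(1)$, where the constant $C'$ accounts for the terms $\varphi_{2n}(1)=-2n$. Therefore the sequence
\[
E_n+R_n(1)+\sum_{|y_x|\leq1}A_x(1)T_{2n}(y_x)
\]
equals $n(C(1)+C')+o(1)$. By Step 1 it is trigonometric, and in particular bounded. So it tends to $0$, and hence vanishes for every $n\geq1$. This is the asserted formula.

\emph{Step 4: the values $A_x(1)$.} If $\Delta_x>0$ is not a square, use \eqref{eq:zagierL2} and the class number formula. If $\Delta_x\notin\Z$, then $A_x=0$. Suppose that $\Delta_x$ is the square of an integer. As $\psi$ is a product of local factors, $A_x(w)$ is $\zeta(w)$ or $\zeta(2w-1)$ times a finite product $\prod_pP_p(p^{-w})$ with $P_p\in\Q[X]$. For $p\nmid\gcd(M,M')$ we have $P_p(1/p)\in\{1,2\}$, by admissibility and because $\sigma_{-1}(p^k)-p^{-1}\sigma_{-1}(p^{k-1})=1$. Since $A_x$ is holomorphic at $w=1$, some $p\mid\gcd(M,M')$ has $P_p(1/p)=0$. Then $A_x(1)\in\Q\cdot\log p$.
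\end{proof}

\subsection{Necessity of the condition on cusp forms}

We use two results. Baker's theorem \cite[Theorem~2.1]{Baker} says that logarithms of algebraic numbers that are linearly independent over $\Q$ are so over $\overline\Q$. Serre's theorem \cite[Th\'eor\`eme~17]{Serre} says that if a cusp form of weight at least $2$ is not in the span of the forms with complex multiplication, then its non-zero coefficients occupy a set of positive lower density.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
For $f=\sum_Mc(M)q^M$ write $\lambda(f)=\sum_M\lambda(M)c(M)$. Summing over the newforms without complex multiplication, put
\[
F=\sum_{M'}b(M')q^{M'}=\frac\pi{2^\omega\sqrt{|D|}}\sum_g\frac{L(\Sym^2g,1)}{L(\Ad g,1)}\,\overline{\lambda(g^{-1})}\,g^{-1}\in S^-_{2n+1}(D),
\]
with $g^{-1}$ the form \eqref{eq:geta} for $\eta=-1$. Theorem~\ref{thm:formula} gives
\begin{equation}\label{eq:modlogs}
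(M')^n\,\mathcal T_\lambda(M')+b(M')\in\mathcal V_\lambda(M')
\end{equation}
for all admissible $M'$. If $\lambda$ is a relation, then $F=0$, and (1) follows.

Suppose that $\lambda$ is not a relation. By Lemma~\ref{lem:plus} the forms $g^{-1}$ in the sum span $S^-_{2n+1}(D)$, so some $\lambda(g^{-1})$ is non-zero. The quotients of $L$-values are positive. Hence $\lambda(F)>0$, and $F\neq0$.

The primes and the units $\varepsilon_\Delta$ are multiplicatively independent, because in $\overline\Q^\times\otimes\Q$ each $\varepsilon_\Delta$ lies in the eigenspace of a different non-trivial Galois character. By Baker's theorem their logarithms can be extended to a basis $(\ell_j)$ of $\C$ over $\overline\Q$. The forms $g^{-1}$ have algebraic coefficients. So $F$ is a finite sum $\sum_j\ell_jF_j$, where the forms $F_j=\sum b_j(M')q^{M'}\in S^-_{2n+1}(D)$ have algebraic coefficients. Fix $j$ with $F_j\neq0$. By Lemma~\ref{lem:plus}, $F_j$ is a combination of newforms without complex multiplication. By Serre's theorem, $b_j(M')\neq0$ on a set of positive lower density, and all these $M'$ are admissible.

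Take such an $M'$, and suppose that $\mathcal T_\lambda(M')$ lies in the $\overline\Q$-span of $\mathcal V_\lambda(M')$. By \eqref{eq:modlogs} so does $b(M')$, whose $\ell_j$-coordinate is non-zero. Thus $\ell_j$ is one of the logarithms allowed for $M'$. Define $\Delta$ by $\ell_j=\log\varepsilon_\Delta$, or put $\Delta=1$ if $\ell_j$ is the logarithm of a prime. Then for some $M$ in the support of $\lambda$ we have
\[
4MM'=x^2+|D|\Delta z^2\qquad\text{with }x\in\Z,\ z\in\Q.
\]
So $MM'$ is a norm from the imaginary quadratic field $\Q(\sqrt{D\Delta})$, which does not depend on $M'$. In particular $\nu_p(M')\neq1$ for every sufficiently large prime $p$ that is inert in this field. The integers with this property have density zero, because the product of $1-p^{-1}+p^{-2}$ over these primes is $0$. Removing them proves (2).

The final assertions follow by taking $\lambda$ supported at a single integer, and from Lemma~\ref{lem:plus}.
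\end{proof}

\begin{remark}
The integers $M'$ for which some $MM'$ with $\lambda(M)\neq0$ is a square have density zero. The failure in Theorem~\ref{thm:iff}(2) therefore occurs away from the diagonal, and does not depend on our convention for $\varphi_s(1)$.
\end{remark}

\end{document}
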